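\documentclass[10pt]{article}
\usepackage[english]{babel}
\usepackage{amssymb,amsthm,amsmath,mathrsfs}
\usepackage[nointegrals]{wasysym}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\oN}{\mathscr{N}}
\newcommand{\oP}{\mathscr{P}}
\newcommand{\oL}{\mathscr{L}}
\newcommand{\oR}{\mathscr{R}}
\newcommand{\oinf}{\overline{\infty}}
\newcommand{\Npi}{{\mathbb{N}\mathrm{p}^\infty}}
\newcommand{\Imi}{{\mathbb{I}\mathrm{m}^\infty}}
\newcommand{\GL}{G^{\mathcal{L}}}
\newcommand{\GR}{G^{\mathcal{R}}}
\newcommand{\cg}[2]{\{#1\mid #2\}}
\newcommand{\st}{\mathord{*}}
\newcommand{\moon}{\mbox{\leftmoon}}
\DeclareMathOperator{\mex}{mex}

\begin{document}
\begin{center}
{\bf A SHORT PROOF FOR IMPARTIAL GAMES WITH ENTAILING MOVES}
\end{center}
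\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
An \emph{entailing move} obliges the opponent to answer in the same component of a disjunctive sum. Larsson, Nowakowski and Santos introduced \emph{affine impartial} games to model such moves, and proved that each of these games equals a nimber or one further value, the moon. We give a short, self-contained proof of their theorem. Its key step is a small induction that lets us exchange one component of a sum for a large nim heap. Their minimum excluded rule follows, and a position from {\sc top entails} illustrates the argument.
\end{abstract}

\section{Introduction}

In Combinatorial Game Theory \cite{WW,ONAG}, the Sprague-Grundy theorem replaces each component of a sum of impartial games by a nim heap. It requires that a player may always choose the component in which to move.

That freedom is absent from {\sc top entails}, where some moves must be answered locally, and from {\sc nimstring}, where some moves oblige a player to move again \cite{WW}. Larsson, Nowakowski and Santos \cite{LNS21} express both kinds of move as \emph{checks}, that is, threats to win at once. Their main theorem says that every game in the resulting class $\Imi$ equals, modulo $\Imi$, a nimber or the \emph{moon}, $\moon$, a game that makes every impartial sum a first player win. This theory has been applied to solve a ruleset \cite{LNS24}, and has been combined, for carry-on moves, with the theory of cyclic games \cite{Sue,Abu}.

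The proof in \cite{LNS21} is the only one that we know of.\footnote{A related theorem of the same authors identifies the invertible affine games with the classical normal play games \cite{LNS25}. We do not use it.} It introduces immediate nimbers, protected nimbers and \emph{manoeuvrable} forms. It shows that a manoeuvrable form has finitely many protected nimbers, and then that such a form is a nimber. Finally, it shows that a sum of two non-nimbers is a first player win, by combining strategies against sequences of checks in both components.

Our aim is to replace all these steps by one lemma. We look inside just one component, one move at a time, and we need none of the three auxiliary notions. The other component has only to be symmetric, so the conclusion is slightly stronger than equality modulo $\Imi$.

Some ingredients are old. Testing a game against a nim heap that matches none of its followers is the \emph{remote star} idea of Winning Ways \cite[Chapter~8]{WW}. Large heaps and minimal counterexamples both occur in \cite{LNS21}, and Lemma~\ref{lem:inv} is standard. The contribution here is the exchange in Lemma~\ref{lem:exch}, and the way it yields the theorem.

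Section~\ref{sec:forms} recalls the definitions and proves that inverses are unique. Section~\ref{sec:values} contains the exchange lemma and the main result, Theorem~\ref{th:main}. In Section~\ref{sec:mex} we deduce the minimum excluded rule, and Section~\ref{sec:case} is a brief case study. No result of \cite{LNS21} is assumed in any proof.

\subsection{The idea, in {\sc nimstring}}

Consider the {\sc nimstring} form $M=\cg{0,\cg{\infty}{0}}{0,\cg{0}{\oinf}}$ from \cite{LNS21}, where $\infty$ is a win for Left and $\oinf$ is a win for Right. The player who moves in $M$ reduces it to $0$ and decides who plays next. So the first player wins $M+\st n$ for every $n$.

Now let Left give the check $C=\cg{\infty}{0,\st}$ in another component. Right must answer with $0$ or $\st$. The check therefore wins beside $M$. Beside a heap $\st n$, it wins exactly when $n\geqslant 2$. Thus $C$ cannot tell $M$ from a large heap. The reason is general: while the checks last, nobody can afford to play in the other component, and when they stop, all that matters is whether the sum is a second player win.

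\section{Affine literal forms and inverses}\label{sec:forms}

The setting is that of \cite{LNS21}. The set $\Npi$ of \emph{forms} is built recursively. It contains the two \emph{infinities} $\infty$ and $\oinf$, which have no options, and every $G=\cg{\GL}{\GR}$ whose sets of Left and Right options are finite nonempty sets of forms. The \emph{followers} of $G$ are $G$, its options, their options, and so on. They are finite in number, and those other than $G$ are \emph{proper}.

The players alternate until an infinity is reached. Left wins at $\infty$ and Right wins at $\oinf$, whoever moved there. A move in a sum is a move in one component, and the sum ends as soon as one component does. Formally, $\infty+X=\infty$ for $X\neq\oinf$, and $\oinf+X=\oinf$ for $X\neq\infty$, while $\infty+\oinf$ is undefined. The outcome $o(G)$ is $\oL$, $\oR$, $\oN$ or $\oP$, according as Left, Right, the first player or the second player can force a win. We also write $G\in\oP$, and so on. The \emph{conjugate} of $G$ is obtained by interchanging Left with Right, and $\infty$ with $\oinf$, throughout.

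\begin{definition}[Checks and Quiet Forms]
A form $G$ is a \emph{Left-check} if $\infty\in\GL$, and a \emph{Right-check} if $\oinf\in\GR$. It is \emph{quiet} if it is neither an infinity nor a check of either kind.
\end{definition}

\begin{definition}[Affine Impartial Forms]
A form is \emph{symmetric} if it is identical to its conjugate; in particular, it is not an infinity. The set $\Imi$ of \emph{affine impartial} forms consists of the symmetric forms whose quiet followers are all symmetric.
\end{definition}

\begin{definition}[Equality]
Write $G=H$ if $o(G+Y)=o(H+Y)$ for all forms $Y$ other than the infinities. Write $G=_{\Imi}H$ if this holds for all $Y\in\Imi$.
\end{definition}

The \emph{nimbers} are $\st0=0=\cg{\oinf}{\infty}$ and, for $n\geqslant1$, the heap $\st n$, in which each player has the options $\st0,\ldots,\st(n-1)$. They are quiet and affine impartial. The \emph{moon} is $\moon=\cg{\infty}{\oinf}\in\Imi$.

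For brevity, say that $G$ \emph{cancels} $H$ if $G+H\in\oP$.

\begin{observation}\label{obs}
We will use three elementary facts.
\begin{enumerate}
\item[(a)] A sum of symmetric forms lies in $\oN\cup\oP$. Indeed, conjugation turns a winning strategy for Left playing first into one for Right playing first, and conversely.
\item[(b)] If $G$ cancels $H$, then both are quiet. An infinity would put the sum in $\oL\cup\oR$, and otherwise a check would give one of the players a winning first move.
\item[(c)] The nimber $\st m$ cancels $\st n$ if and only if $m=n$. Since a move in $0$ loses at once, the usual strategy of equalizing the heaps applies.
\end{enumerate}
\end{observation}

\begin{lemma}[Unique Inverses]\label{lem:inv}
If $G$ and $H$ both cancel $X$, then $G=H$. In particular, a form cancels at most one nimber.
\end{lemma}

\begin{proof}
Adding a form $Z\in\oP$ to a form $F$ does not change the outcome. The winner of $F$ keeps her strategy there, and answers each move in $Z$ by the second player's winning strategy. Whichever component ends first, it ends in her favour. Hence, if $Y$ is not an infinity,
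\[
o(G+Y)=o\bigl(G+Y+(H+X)\bigr)=o\bigl(H+Y+(G+X)\bigr)=o(H+Y).
\]
The second statement follows because distinct nimbers are unequal, by Observation~\ref{obs}(c).
\end{proof}

\section{Affine impartial values}\label{sec:values}

In the next lemma, $H$ itself need not be symmetric. We will apply it to the options of an affine impartial form.

\begin{lemma}[Exchange]\label{lem:exch}
Let $H$ be a form whose quiet followers are all symmetric. Let $A$ and $B$ be quiet symmetric forms, neither of which cancels any follower of $H$. Then $o(H+A)=o(H+B)$.
\end{lemma}

\begin{proof}
The hypotheses pass to the options of $H$, so we may use induction on $H$.

If $H$ is an infinity, then both sums are $H$.

If $H$ is quiet, then it is symmetric. Neither sum is in $\oP$, so both are in $\oN$, by Observation~\ref{obs}(a).

Otherwise $H$ is a check, say a Left-check; for a Right-check, interchange the players. Playing first, Left wins both sums at once. If Right starts in $A$ or in $B$, he loses: these forms are quiet, so he has no move to $\oinf$, and unless he has moved to $\infty$ himself, Left does so next, in $H$. His other moves lead to $H^R+A$ and $H^R+B$, which have the same outcome for each Right option $H^R$, by induction. So Right, playing first, wins both sums or neither.
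\end{proof}

\begin{theorem}[Nimber or Moon]\label{th:main}
Let $G\in\Imi$. Either $G=\st m$ for some $m$, or $G+X\in\oN$ for every symmetric form $X$. In particular, modulo $\Imi$, the form $G$ equals a nimber or $\moon$.
\end{theorem}

\begin{proof}
If no symmetric form cancels $G$, then $G+X\in\oN$ for every symmetric $X$, by Observation~\ref{obs}(a). The first player also wins $\moon+X$, in one move, and so $G=_{\Imi}\moon$.

Suppose then that a symmetric form $X$ cancels $G$. Choose a follower $K$ of $G$ that cancels $X$, such that no proper follower of $K$ does. By Observation~\ref{obs}(b), $K$ and $X$ are quiet. Since $G\in\Imi$, it follows that $K$ is symmetric. Each of the finitely many followers of $K$ cancels at most one nimber, so we may choose $n\geqslant1$ such that $\st n$ cancels none of them. Lemma~\ref{lem:exch} now gives
\[
o(K'+\st n)=o(K'+X)\qquad\text{for every option $K'$ of $K$.}
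\]
No first move wins $K+X$, and therefore no first move in the component $K$ wins $K+\st n$. But $K+\st n\in\oN$, by Observation~\ref{obs}(a) and the choice of $n$. So there is a winning move in the heap, to some $K+\st m$, and $K+\st m\in\oP$, again by Observation~\ref{obs}(a).

Thus $G$ and $K$ both cancel $X$, while $K$ and $\st m$ both cancel $\st m$. By Lemma~\ref{lem:inv}, $G=K=\st m$.
\end{proof}

\begin{observation}
The values $\moon,0,\st,\st2,\ldots$ are distinct modulo $\Imi$, because $\st n$ is the only one of them that cancels $\st n$. So there is exactly one value besides the nimbers.
\end{observation}

\section{The minimum excluded rule}\label{sec:mex}

The proof of the main theorem is complete. We add the rule of \cite{LNS21} for computing the value. Its verification is the classical one, as in that paper, and the idea of recording the heaps beside which a move wins goes back to \cite[Chapter~12]{WW}. For a proper subset $W$ of $\mathbb{N}_0=\{0,1,2,\ldots\}$, let $\mex W$ be the least element of $\mathbb{N}_0\setminus W$.

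\begin{definition}[Immediate and Protected Heap Sizes]
Let $G\in\Imi$. The set $S_G$ consists of those $n$ for which $G$ has a Left option $G^L\in\Imi$ with $G^L=_{\Imi}\st n$. If $\infty\in\GL$, put $P_G=\mathbb{N}_0$. Otherwise, $P_G$ consists of those $n$ for which $G^L+\st n\in\oL$ for some Left-check $G^L\in\GL$.
\end{definition}

\begin{theorem}[Minimum Excluded Rule]\label{th:mex}
Let $G\in\Imi$ and $W=S_G\cup P_G$. If $W=\mathbb{N}_0$, then $G=_{\Imi}\moon$. Otherwise $G=\st m$, where $m=\mex W$.
\end{theorem}

\begin{proof}
We first check that $n\in W$ if and only if Left can win $G+\st n$ by a first move in $G$. This is clear if $\infty\in\GL$, so assume otherwise. If $n\in W$, the definition supplies an option with $G^L+\st n\in\oP\cup\oL$. Conversely, suppose that Left wins by moving to $G^L+\st n$. Then $G^L$ is neither $\oinf$ nor a Right-check. If it is a Left-check, then $G^L+\st n\in\oL$, and $n\in P_G$. If it is quiet, then it belongs to $\Imi$ and cancels $\st n$, so $n\in S_G$ by Lemma~\ref{lem:inv}.

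In particular, $G+\st n\in\oN$ for all $n\in W$. If $W=\mathbb{N}_0$, then $G$ equals no nimber, and Theorem~\ref{th:main} gives $G=_{\Imi}\moon$. Otherwise, let Left start in $G+\st m$. She has no winning move in $G$, since $m\notin W$. A move in the heap loses at once if $m=0$, and otherwise leads to some $G+\st j\in\oN$ with $j<m$. Hence $G+\st m\in\oP$, and $G=\st m$ by Lemma~\ref{lem:inv}.
\end{proof}

\section{Case study: {\sc top entails}}\label{sec:case}

In \cite{LNS21}, a {\sc top entails} heap of six tokens is reduced to the following form, apart from moves to $\moon$, which lose:
\[
K=\bigl\{\,\st,\ \cg{\infty}{\cg{0}{\oinf}}\ \bigm|\ \st,\ \cg{\cg{\infty}{0}}{\oinf}\,\bigr\}.
\]
Let Left start in $K+X$, where $X$ is quiet and symmetric. Her move to $\st$ wins exactly when $X$ cancels $\st$. Her check is met by a counter-check, which forces her to move to $0$, so it wins exactly when $X$ cancels $0$. Nothing else about $X$ affects these two moves, however many checks lie inside $X$.

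Suppose that $K+X\in\oP$. Then both moves lose beside $X$. They also lose beside a large heap, since it cancels neither $0$ nor $\st$. This is the exchange of Lemma~\ref{lem:exch}. The winning move beside a large heap must therefore be made in the heap, and it reveals the value of $K$. Here $S_K=\{1\}$ and $P_K=\{0\}$, so that move is to $\st2$, and $K=\st2$.

\end{document}
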